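\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}

\begin{document}

\title[An elementary proof of reflexivity]{An elementary proof of reflexivity for polynomially bounded operators intertwined with the bilateral shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gamal' \cite{G22} proved that a polynomially bounded operator is reflexive if a transformation with dense range intertwines it with the bilateral shift. Her proof rests on the existence of shift-type invariant subspaces \cite{G20} and on Bourgain's theorem on the disc algebra. We give a short proof which uses neither. Its main step is an application of Jensen's formula to a series with random phases. In a separate section, which does use Bourgain's theorem, we recover the results on shift-type invariant subspaces with a smaller constant.
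\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a complex separable Hilbert space. We write $\LL(\HH,\mathcal K)$ for the bounded linear transformations from $\HH$ to a Hilbert space $\mathcal K$, and $\LL(\HH)=\LL(\HH,\HH)$. For $T\in\LL(\HH)$, let $\Lat T$ be the set of its closed invariant subspaces, and let $\EE_T(x)$ be the smallest of them containing a vector $x$. Let $\Alg T$ be the closure of the polynomials in $T$ in the weak operator topology (WOT), and let $\Alg\Lat T$ consist of the operators which leave every member of $\Lat T$ invariant. Always $\Alg T\subset\Alg\Lat T$, and $T$ is \emph{reflexive} when equality holds.

The spaces $L^p$ and $H^p$ are taken with respect to normalized Lebesgue measure $m$ on the boundary $\TT$ of the unit disc $\mathbb D$. Multiplication by $\chi(\zeta)=\zeta$ is denoted by $U$ on $L^2$ and by $S$ on $H^2$. We say that $X\in\LL(\HH,L^2)$ has \emph{full support} if there is no set of positive measure on which each function $Xx$, $x\in\HH$, vanishes a.e. Our hypothesis on $T$ will be:
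\begin{equation}\label{hyp}
XT=UX\ \text{ for some }X\in\LL(\HH,L^2)\text{ with full support.}
\end{equation}
A transformation with dense range has full support, so \eqref{hyp} follows from the assumption $T\overset{d}{\prec}U$ of \cite{G22}. It also holds if the unitary asymptote of $T$ has $U$ as a summand: by minimality of the asymptote, the corresponding component of the canonical intertwining mapping has full support.

An operator $T$ is \emph{polynomially bounded} with bound $M$ if $\|p(T)\|\le M\|p\|_\infty$ for all analytic polynomials $p$. It is \emph{absolutely continuous} (a.c.) if, in addition, $p\mapsto p(T)$ extends to a homomorphism $\varphi\mapsto\varphi(T)$ on $H^\infty$ which is continuous from the weak-$*$ topology to WOT. In that case, approximation by Fej\'er means gives $\|\varphi(T)\|\le M\|\varphi\|_\infty$, $\varphi(T)\in\Alg T$, and $X\varphi(T)x=\varphi Xx$ whenever $XT=UX$.

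To pass from a.c.\ operators to general ones we use, as in \cite{G22}, two classical theorems. The first is Mlak's decomposition (\cite{M}; see \cite[Theorems 13, 17 and 23]{K16}): if $T$ is polynomially bounded, then $\HH=\HH_a\dotplus\HH_s$ with $\HH_a,\HH_s\in\Lat T$, where $T_a=T|_{\HH_a}$ is a.c.\ and $T_s=T|_{\HH_s}$ is similar to a unitary operator with singular spectral measure. The second is Sarason's theorem \cite{Sa} that normal operators are reflexive. We also record a standard form of the F.~and M.~Riesz theorem. For this theorem and for outer functions see \cite{H}.

\begin{lemma}\label{riesz}
Suppose that $\nu$ is a finite positive singular measure on $\TT$. Then the pairs $(p,p)$, where $p$ is a polynomial, are weak-$*$ dense in $H^\infty\oplus L^\infty(\nu)$.
\end{lemma}

\begin{proof}
Let $(f,g)\in L^1\oplus L^1(\nu)$ annihilate these pairs. The measure $fm+g\nu$ is absolutely continuous by the F.~and M.~Riesz theorem, so $g=0$. Then $f$ annihilates the polynomials, and hence $H^\infty$.
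\end{proof}

\section{Reflexivity}

For contractions, the theorems of this section are due to Takahashi \cite{T87,T89}. R\'ejasse \cite{R} showed that a polynomially bounded operator whose spectrum contains $\TT$ is reflexive unless it has a nontrivial hyperinvariant subspace. Theorems \ref{ac} and \ref{main} below are the reflexivity theorems of Gamal' \cite{G22}. She starts from an invariant subspace on which $T$ is similar to $S$, whose construction is the subject of \cite{G20}, and perturbs it to span $\HH$. Both steps depend on Bourgain's theorem \cite{B}.

We keep the general plan of Takahashi and Gamal', which is to identify an element of $\Alg\Lat T$ with a function of $T$ locally and then to compare the functions. However, similarity to $S$ is not needed for this. It is enough to have an intertwining transformation $Z$ and a dense set of vectors $x$ with $\log|Zx|\in L^1$, and these exist as soon as $T$ is power bounded and satisfies \eqref{hyp}.

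We first normalize $X$. The averaging goes back to Sz.-Nagy \cite{N} and underlies the unitary asymptote \cite{K89}; the division step is Douglas's factorization argument \cite{D}.

\begin{lemma}\label{normal}
Suppose that $T$ satisfies \eqref{hyp} and $\|T^n\|\le M$ for all $n\ge0$. Then there exists $Z\in\LL(\HH,L^2)$ with full support such that $ZT=UZ$, $\|Z\|\le M$, and
\begin{equation}\label{mean}
\frac1N\sum_{n=0}^{N-1}U^{-n}ZZ^*U^n\to I\quad\text{in WOT}
\end{equation}
as $N\to\infty$ along a subsequence.
\end{lemma}

\begin{proof}
The positive operators $Q_N=\frac1N\sum_{n=0}^{N-1}U^{-n}XX^*U^n$ are uniformly bounded, so a subsequence converges in WOT. The limit commutes with $U$, because $\|U^{-1}Q_NU-Q_N\|\le2\|X\|^2/N$. Hence it is multiplication by $a^2$ for some $0\le a\in L^\infty$. From $X^*=T^{*n}X^*U^n$ we get $\|X^*f\|^2\le M^2\|X^*U^nf\|^2$, and averaging over $n$ gives
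\[
\|X^*f\|\le M\|af\|,\qquad f\in L^2.
\]
In particular, every $Xx$ is orthogonal to the functions supported on $\{a=0\}$. By \eqref{hyp}, $a>0$ a.e. Thus $aL^2$ is dense in $L^2$, and the formula $Z^*(af)=X^*f$ defines a transformation $Z$ with $\|Z\|\le M$ and $aZ=X$. Consequently, $Z$ has full support and $ZT=UZ$. The averages $R_N$ in \eqref{mean} are uniformly bounded, and
\[
(R_Naf,ag)=(Q_Nf,g)\to(af,ag),\qquad f,g\in L^2,
\]
along the subsequence. This proves \eqref{mean}.
\end{proof}

From now on $Z$ is the transformation from Lemma \ref{normal}, and
\[
\GG=\{x\in\HH:\ \log|Zx|\in L^1\}.
\]

\begin{lemma}\label{dense}
Under the assumptions of Lemma \ref{normal}, $\GG$ is dense in $\HH$.
\end{lemma}

\begin{proof}
By \eqref{mean}, the constant function $1$ belongs to the weak closure, and hence to the norm closure, of the convex hull of the functions $\chi^{-n}ZZ^*\chi^n$, $n\ge0$. Every element of this convex hull can be written as
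\[
\sum_{n=0}^Nt_n\chi^{-n}ZZ^*\chi^n=\chi^{-N}Zy,\qquad
y=\sum_{n=0}^Nt_nT^{N-n}Z^*\chi^n,\quad\|y\|\le M^2.
\]
Therefore there are vectors $y_k$, $k\ge1$, such that
\[
\|y_k\|\le M^2\quad\text{and}\quad m\{|Zy_k|<1/2\}\le2^{-k}.
\]
Let $\kappa(\zeta)$ be the first $k$ for which $|(Zy_k)(\zeta)|\ge1/2$. Since $m\{\kappa>k\}\le2^{-k}$, we have $\kappa\in L^1$.

Fix $x\in\HH$ and $\varepsilon>0$. Give $\TT^{\mathbb N}$ the product probability measure $\mathrm d\lambda$, and for $\lambda=(\lambda_k)\in\TT^{\mathbb N}$ put
\[
x_\lambda=x+\varepsilon\sum_{k\ge1}2^{-k}\lambda_ky_k.
\]
The function $|Zx|+\varepsilon\sum_k2^{-k}|Zy_k|$ is in $L^2$. So the series for $(Zx_\lambda)(\zeta)$ converges absolutely for a.e.\ $\zeta$, and $\log|(Zx_\lambda)(\zeta)|$ is jointly measurable and has an integrable majorant. Jensen's formula gives
\[
\int_\TT\log|\alpha+\beta\xi|\dd m(\xi)=\log\max(|\alpha|,|\beta|)\ge\log|\beta|.
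\]
For fixed $\zeta$, integrate first in the variable $\lambda_{\kappa(\zeta)}$. We obtain
\[
\int_{\TT^{\mathbb N}}\log|(Zx_\lambda)(\zeta)|\dd\lambda\ge\log\bigl(\varepsilon2^{-\kappa(\zeta)-1}\bigr)\quad\text{for a.e. }\zeta.
\]
The right side is integrable over $\TT$. By Fubini's theorem, $x_\lambda\in\GG$ for a.e.\ $\lambda$. Finally, $\|x_\lambda-x\|\le\varepsilon M^2$.
\end{proof}

The next lemma is where the $H^\infty$-calculus enters. Its proof is the usual truncation by outer functions.

\begin{lemma}\label{inj}
Suppose that $T$ is an a.c.\ polynomially bounded operator satisfying \eqref{hyp}, and $x\in\GG$. Then $Z$ is injective on $\EE_T(x)$.
\end{lemma}

\begin{proof}
Let $y\in\EE_T(x)$ and $Zy=0$. Choose polynomials $p_n$ with $y=\sum_np_n(T)x$ and $\sum_n\|p_n(T)x\|<\infty$, and put $h=\sum_n|p_n|$ on $\TT$. Since $\sum_n\|p_nZx\|<\infty$, we have $(1+h)|Zx|\in L^2$. As $\log|Zx|\in L^1$, it follows that $\log(1+h)\in L^1$. Also, $\sum_np_n=Zy/Zx=0$ a.e.

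For $0<t<1$ let $\psi_t$ be the outer function with $|\psi_t|=1/(1+th)$ and $\psi_t(0)>0$. The partial sums of $\sum_n\psi_tp_n$ are bounded by $1/t$ and tend to $0$ a.e., hence weak-$*$. Therefore
\[
\psi_t(T)y=\sum_n(\psi_tp_n)(T)x=0.
\]
As $t\to0$, we have $\psi_t(0)=\exp(-\int\log(1+th)\dd m)\to1$. Since $\|\psi_t\|_\infty\le1$ and $\|1-\psi_t\|_2^2\le2-2\psi_t(0)$, the functions $\psi_t$ tend to $1$ weak-$*$. Thus $y=0$.
\end{proof}

The first half of the following proof is Sarason's eigenvector argument for the reflexivity of $S$ \cite{Sa}.

\begin{theorem}\label{ac}
Suppose that $T$ is an a.c.\ polynomially bounded operator satisfying \eqref{hyp}. Then $\Alg\Lat T=\Alg T=\{\varphi(T):\varphi\in H^\infty\}$.
\end{theorem}

\begin{proof}
Let $A\in\Alg\Lat T$. We must find $\varphi\in H^\infty$ with $A=\varphi(T)$.

Fix $x\in\GG$, let $g\in H^2$ be an outer function with $|g|=|Zx|$, and define
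\[
Wy=\frac{g}{Zx}\,Zy,\qquad y\in\EE_T(x).
\]
Then $W$ is bounded and $W\varphi(T)x=\varphi g$ for $\varphi\in H^\infty$, so $W$ takes values in $H^2$. By Lemma \ref{inj}, $W$ is injective.

For $z\in\mathbb D$ consider the bounded functional $e_z(y)=(Wy)(z)$ on $\EE_T(x)$. We have $e_z(x)=g(z)\ne0$ and $e_z(Ty)=ze_z(y)$. Both $\EE_T(x)$ and $\ker e_z$ are invariant for $T$, and hence for $A$. So there is a number $\varphi_x(z)$ such that
\[
e_z(Ay)=\varphi_x(z)e_z(y),\qquad y\in\EE_T(x).
\]
Comparing the norms of these functionals, we get $|\varphi_x(z)|\le\|A\|$. Taking $y=x$, we see that $\varphi_x=WAx/g$ is analytic in $\mathbb D$. Thus $\varphi_x\in H^\infty$ and $WAx=\varphi_xg=W\varphi_x(T)x$. Consequently,
\begin{equation}\label{local}
Ax=\varphi_x(T)x,\qquad ZAx=\varphi_xZx,\qquad\|\varphi_x\|_\infty\le\|A\|.
\end{equation}

It remains to show that $\varphi_x$ does not depend on $x$. By \eqref{local}, the inequality $|ZAu|\le\|A\|\,|Zu|$ holds a.e.\ for every $u\in\GG$. By Lemma \ref{dense}, it holds a.e.\ for every $u\in\HH$. For $x,y\in\GG$ and $u=y-cx$ it reads
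\[
|\varphi_yZy-c\varphi_xZx|\le\|A\|\,|Zy-cZx|.
\]
Outside one null set this holds for a countable dense set of $c\in\mathbb C$, and so for all $c\in\mathbb C$. Choosing $c=(Zy)(\zeta)/(Zx)(\zeta)$ at the point $\zeta$, we obtain $(\varphi_y-\varphi_x)Zy=0$ a.e. Hence all $\varphi_x$, $x\in\GG$, are equal to one function $\varphi$. By \eqref{local}, $A$ and $\varphi(T)$ agree on the dense set $\GG$.
\end{proof}

\begin{theorem}\label{main}
Every polynomially bounded operator $T$ satisfying \eqref{hyp} is reflexive.
\end{theorem}

\begin{proof}
Take Mlak's decomposition $T=T_a\dotplus T_s$. Let $\nu$ be a scalar spectral measure of a unitary operator similar to $T_s$. The similarity defines $\psi(T_s)$ for $\psi\in L^\infty(\nu)$. The mapping
\[
\Phi(\varphi,\psi)=\varphi(T_a)\dotplus\psi(T_s),\qquad(\varphi,\psi)\in H^\infty\oplus L^\infty(\nu),
\]
is continuous from the weak-$*$ topology to WOT, and $\Phi(p,p)=p(T)$. By Lemma \ref{riesz}, $\Phi(\varphi,\psi)\in\Alg T$ and $X\Phi(\varphi,\psi)=\varphi(U)X$ for all $(\varphi,\psi)$. In particular, the projection $P=\Phi(0,1)$ onto $\HH_s$ along $\HH_a$ belongs to $\Alg T$, and $XP=0$. Thus $X\HH_a=X\HH$, and $T_a$ satisfies \eqref{hyp}.

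Let $A\in\Alg\Lat T$. Its restrictions to $\HH_a$ and $\HH_s$ belong to $\Alg\Lat T_a$ and $\Alg\Lat T_s$. The operator $T_a$ is reflexive by Theorem \ref{ac}, and $T_s$ is reflexive by Sarason's theorem. Hence $A(I-P)$ and $AP$ are WOT limits of operators of the form $p(T)(I-P)$ and $p(T)P$, respectively. Both belong to $\Alg T$, and so does their sum $A$.
\end{proof}

\section{Spanning by shift-type invariant subspaces}

The proof of reflexivity is complete and does not depend on this section. Here we show that Lemma \ref{normal} also leads quickly to the existence theorem of \cite{G20} and to the two spanning theorems of \cite{G22}. For contractions, such results go back to K\'erchy \cite{K07}.

Like \cite{G20}, we now use Bourgain's theorem \cite{B}: there is a universal constant $K$ such that every bounded linear mapping $V$ from the disc algebra to a Hilbert space satisfies $\|V\varphi\|\le K\|V\|\,\|\varphi\|_{L^2(\mu)}$ for some probability measure $\mu$ on $\TT$ and all $\varphi$.

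Throughout the section, $T$ is an a.c.\ polynomially bounded operator with bound $M$ which satisfies \eqref{hyp}. Call $x\in\HH$ \emph{dominated} if $\|\varphi(T)x\|\le\|\varphi\|_2$ for all $\varphi\in H^\infty$. For such $x$, the estimate $\|pZx\|_2\le M\|p\|_2$ holds for analytic, and hence for trigonometric, polynomials $p$. Therefore $|Zx|\le M$ a.e.

The first lemma is essentially \cite[Lemma 2.1]{BP}; see also \cite[Sec.~2]{G20}.

\begin{lemma}\label{dom}
Suppose that $y\in\HH$ and $b>KM\|y\|$. Then there exists an outer function $g\in H^2$ such that $\|g\|_2<b$, $1/g\in H^\infty$, the vector $x=(1/g)(T)y$ is dominated, and $\EE_T(x)=\EE_T(y)$.
\end{lemma}

\begin{proof}
Bourgain's theorem gives a positive measure $wm+\nu$ of mass at most $K^2M^2\|y\|^2$, with $\nu$ singular, such that
\[
\|p(T)y\|^2\le\int|p|^2w\dd m+\int|p|^2\dd\nu
\]
for all polynomials $p$. Let $\varphi\in H^\infty$. By Lemma \ref{riesz}, $(\varphi(T)y,\varphi,0)$ lies in the weak closure, and hence in the norm closure, of the linear manifold of triples $(p(T)y,p,p)$ in $\HH\oplus L^2(wm)\oplus L^2(\nu)$. So $\|\varphi(T)y\|^2\le\int|\varphi|^2w\dd m$. Take $g$ outer with $|g|^2=w+\varepsilon$, where $\varepsilon>0$ is so small that $\|g\|_2<b$. Then $x\in\EE_T(y)$ is dominated, and the estimate $\|p(T)x-y\|\le\|p-g\|_2$ shows that $y\in\EE_T(x)$.
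\end{proof}

The idea of gluing vectors over a partition of $\TT$ by squares of outer functions is taken from \cite{G20}. We estimate the sum by the standard device of random signs.

\begin{proposition}\label{shift}
For every $c>0$ there exist $x\in\HH$ and $\alpha,\beta>0$ such that $\beta/\alpha<(1+c)KM^3$ and
\begin{equation}\label{two}
\alpha\|\varphi\|_2\le\|\varphi(T)x\|\le\beta\|\varphi\|_2,\qquad\varphi\in H^\infty.
\end{equation}
\end{proposition}

\begin{proof}
Fix $L>KM$. Let $\sigma\subset\TT$ have positive measure, and let $P_\sigma$ be multiplication by its indicator $1_\sigma$. By \eqref{mean}, $m(\sigma)$ is a limit of averages of the numbers $\|Z^*U^n1_\sigma\|^2$, each of which is at most $\|Z^*P_\sigma\|^2m(\sigma)$. Thus $\|P_\sigma Z\|\ge1$, and there is a unit vector $y$ with $L\|P_\sigma Zy\|>KM$. Apply Lemma \ref{dom} with $b=L\|P_\sigma Zy\|$. Since $\|g\|_2<b$, the function $Z(1/g)(T)y=Zy/g$ has modulus greater than $1/L$ on a subset of $\sigma$ of positive measure.

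A maximal disjoint family of subsets obtained in this way is at most countable and covers $\TT$ up to a null set. So we have a partition $\{\sigma_k\}_{k\ge1}$ of $\TT$ and dominated vectors $x_k$ with $|Zx_k|>1/L$ a.e.\ on $\sigma_k$. For small $\delta>0$ let $\theta_k$ be an outer function with modulus $1$ on $\sigma_k$ and $2^{-k}\delta$ elsewhere. Then $\sum_k|\theta_k|^2\le\sum_k|\theta_k|\le1+\delta$. If $J$ is a finite set of indices and $r_k$ are independent symmetric random signs, then
\begin{align*}
\Bigl\|\varphi(T)\sum_{k\in J}\theta_k(T)^2x_k\Bigr\|
&=\Bigl\|\mathbb E\Bigl[\Bigl(\sum_{j\in J}r_j\theta_j\Bigr)(T)\sum_{k\in J}r_k(\varphi\theta_k)(T)x_k\Bigr]\Bigr\|\\
&\le M(1+\delta)\Bigl(\sum_{k\in J}\|\varphi\theta_k\|_2^2\Bigr)^{1/2}.
\end{align*}
The case $\varphi=1$ shows that $x=\sum_k\theta_k(T)^2x_k$ converges. The general case gives the upper estimate in \eqref{two} with $\beta=M(1+\delta)^{3/2}$.

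On each $\sigma_k$ we have $|Zx|=|\sum_j\theta_j^2Zx_j|\ge1/L-M\delta$. Since $\|\varphi Zx\|_2\le M\|\varphi(T)x\|$, the lower estimate holds with $\alpha=1/(LM)-\delta$. Finally, $\beta/\alpha\to KM^3$ as $\delta\to0$ and $L\to KM$.
\end{proof}

Let $\mu_T\le\infty$ be the least number of vectors whose cyclic subspaces span $\HH$. The last step is a variant of the perturbation arguments of \cite{G22}.

\begin{theorem}\label{span}
For every $c>0$ the space $\HH$ is spanned by $n=\max(\mu_T,2)$ subspaces $\mathcal M_k\in\Lat T$ for which there exist invertible $Y_k\in\LL(H^2,\mathcal M_k)$ with
\[
Y_kS=T|_{\mathcal M_k}Y_k\quad\text{and}\quad\|Y_k\|\,\|Y_k^{-1}\|\le(1+c)KM^3.
\]
\end{theorem}

\begin{proof}
Choose $n$ vectors $u_k$ with $\bigvee_k\EE_T(u_k)=\HH$. We can arrange that $Zu_1\ne0$ a.e. If $n=\infty$, adjoin a vector from $\GG$. If $n<\infty$, the common zero set of the functions $Zu_k$ is null, because $Z$ has full support; by Fubini's theorem it suffices to add to $u_1$ almost any linear combination of the other $u_k$. By Lemma \ref{dom}, we can also assume that all $u_k$ are dominated.

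The restriction of $T$ to $\EE_T(u_1)$ is a.c., has bound $M$, and satisfies \eqref{hyp}. Let $x\in\EE_T(u_1)$ be given by Proposition \ref{shift} for this restriction, and put
\[
v_1=x+\varepsilon(u_1+u_2),\qquad v_k=x+\varepsilon u_k\quad(k\ge2).
\]
Each $v_k$ satisfies \eqref{two} with the constants $\alpha-2\varepsilon$ and $\beta+2\varepsilon$. So for small $\varepsilon>0$ the mappings $p\mapsto p(T)v_k$ extend to the required transformations $Y_k$ onto $\mathcal M_k=\EE_T(v_k)$. The invariant subspace $\bigvee_k\mathcal M_k$ contains $u_1=(v_1-v_2)/\varepsilon$, hence $x$, and hence every $u_k$.
\end{proof}

The corresponding constants in \cite{G20} and \cite{G22} are greater than $K^5M^4$. Since $K,M\ge1$, Theorem \ref{span} contains both spanning theorems of \cite{G22}: the one with $\mu_T+1$ subspaces, and the one with $\mu_T$ subspaces for $2\le\mu_T<\infty$.

\end{document}
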